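\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact static density response of dense one-dimensional soft bosons across the clustering transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-dimensional bosons with the soft-shoulder repulsion $U/(1+r^6)$ are considered at zero temperature and high density $\rho$, with $\alpha=\rho U$ of order one. We prove that, as $\rho\to\infty$, clustering sets in continuously and exactly where the Bogoliubov roton softens, at $\alpha_c\simeq20.65$. We then determine the modulation induced by a weak periodic potential. It follows the Bogoliubov formula throughout the liquid, and an explicit cubic equation of state on both sides of the transition. For the zero-field response we obtain lower bounds of order $\rho$, $\rho^{3/2}$ and, in long rings, $\rho^3$, respectively below, at and just above $\alpha_c$. These results are derived from the many-body Hamiltonian, with errors that are uniform in the number of particles. They rest on an exact decomposition of the critical Gross--Pitaevskii energy into four non-negative terms.
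\end{abstract}

\section{Introduction}
A bounded repulsion whose Fourier transform has a negative part can make particles gather in clusters \cite{likos}. Rydberg dressing produces such an interaction between ultracold bosons \cite{henkel}. In one dimension (1D), quantum Monte Carlo simulations show a transition from a Luttinger liquid to a liquid of clusters \cite{rossotti}. Teruzzi, Pini, Rossotti, Galli and Bertaina \cite{teruzzi} computed the static density response $\chi$ across this transition by analytic continuation, at density $\rho\simeq1.37$ and for up to 200 particles. They found a peak that grows strongly at the transition, and used the softening of the roton as an approximate phase boundary. Yu and Sanchez-Palencia \cite{yu} have since mapped the two- and three-particle cluster phases numerically.

Analytic work has mostly relied on mean-field theory. Amplitude expansions \cite{sepulveda} and variational calculations with periodic states \cite{prestipino} predict a continuous transition in 1D. They do not exclude that some other state, for instance one with large or non-periodic modulations, takes over first. For general potentials, Lewin and Nam \cite{lewin} proved that the uniform state ceases to minimize the Gross--Pitaevskii (GP) energy at some critical coupling. S\"ut\H{o} \cite{suto} treated a many-body model that retains a single wavenumber of the interaction. For some classical mean-field models on a fixed circle, Mun and Rosenzweig \cite{mun} showed through a sharp entropy inequality that the global and linear thresholds coincide. We know of no such result for soft-shoulder bosons, where all wavelengths compete in the thermodynamic limit.

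In this article we prove that the two thresholds coincide for the potential of \cite{teruzzi}, on arbitrarily long rings, and we deduce the response of the many-body ground state at high density. The limiting formulas are those suggested by Bogoliubov and Landau theory. Our contribution is the sharp global inequality behind them, and the proof that they describe the true ground state uniformly in the system size.

\section{Methods}
We set $\hbar$, the mass and the core radius to one. For $N$ bosons on a ring of length $L\ge1$, the Hamiltonian is
\begin{equation}
H=-\frac12\sum_i\partial_i^2+U\sum_{i<j}v_L(x_i-x_j)-h\sum_i\cos kx_i ,
\end{equation}
where $v_L$ is the periodization of $v(x)=1/(1+x^6)$. Wavevectors belong to $(2\pi/L)\mathbb Z$, and $k>0$. We put $\rho=N/L\ge1$, $\alpha=\rho U>0$ and $\hat v(p)=\int v(x)e^{-ipx}dx$. The coupling $\alpha$ stays bounded. \emph{All constants $c,C>0$ and all error terms are uniform in $N$ and $L$}, so the thermodynamic limit may be taken first.

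The ground state $\Psi$ is positive and non-degenerate. Let $E_N$ be its energy and $\mathcal T$ its kinetic energy per particle. With $\rho_p=\sum_je^{-ipx_j}$, define
\begin{equation}
\mathcal E=\frac{E_N}{N}-\frac{\alpha\hat v(0)}2,\qquad
m=\frac{\mathrm{Re}\av{\rho_k}_\Psi}{N}=-\frac{\partial\mathcal E}{\partial h},\qquad
S(p)=\frac{\av{|\rho_p|^2}_\Psi}{N}.
\end{equation}

Brackets without a subscript denote averages over the ring, and $\|\cdot\|_r$ are the corresponding normalized norms. For a profile $f=\psi^2$, with $0\le\psi\in H^1$, let $f_p=\av{(f-1)e^{-ipx}}$. The GP problem is
\begin{equation}
F_\alpha[\psi]=\av{\psi'^2}+\alpha\sum_p\hat v(p)|f_p|^2,\qquad
G[\psi]=\tfrac12F_\alpha[\psi]-h\av{f\cos kx},\qquad
e=\inf_{\av f=1}G .
\end{equation}
The validity of mean-field theory at fixed volume is well established \cite{lnr}. We need a version that is uniform in $L$. We obtain it by conditioning on a noisy observation of the density, a device borrowed from probability theory \cite{eldan,alaoui}.

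\medskip\noindent\textbf{Lemma 1.} \emph{There is a random profile $f=\psi^2$, with $\av f=1$, such that}
\begin{gather}
0\le S(p)-N\,\E|f_p|^2\le2(1+p^2)^2\qquad(p\ne0),\label{Sp}\\
e-C/\rho\;\le\;\E\,G[\psi]-C/\rho\;\le\;\mathcal E\;\le\; e .\label{mf}
\end{gather}

\noindent\emph{Proof.} Sample the positions from $\Psi^2$. For $0<p\le N$, let $Y_p$ be $\rho_p$ plus independent Gaussian noise, of variance $N(1+p^2)^2$ in both the real and the imaginary part. Let $P(Y|x)$ and $P(Y)$ be the conditional and marginal densities of $Y$. Then $\Psi_Y=\Psi\sqrt{P(Y|x)/P(Y)}$ is a normalized bosonic state. We write its one-body density as $\rho f$, so that $Nf_p=\E(\rho_p|Y)$ for $p\ne0$.

The conditional mean estimates $\rho_p$ at least as well as $Y_p$ does, in mean square. This gives (\ref{Sp}) for $|p|\le N$. For larger $|p|$ it suffices that $S(p)\le N$.

Since $\int P(Y|x)dY=1$, the cross term in the kinetic energy vanishes, and
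\[
\E\int|\nabla\Psi_Y|^2=\int|\nabla\Psi|^2+\sum_{0<p\le N}\frac{p^2}{4(1+p^2)^2}\le2N\mathcal T+\frac L{16}.
\]
The Hoffmann-Ostenhof inequality \cite{ho}, $\int|\nabla\Psi_Y|^2\ge N\av{\psi'^2}$, then yields $\E\av{\psi'^2}\le2\mathcal T+1/(16\rho)$.

The interaction energy per particle is $(\alpha/2N)\sum_p\hat v(p)S(p)-\alpha v_L(0)/2\rho$. As $\hat v$ decays exponentially, (\ref{Sp}) gives
\begin{equation}\label{split}
\mathcal E=\mathcal T+\frac\alpha2\,\E\sum_p\hat v(p)|f_p|^2-h\,\E\av{f\cos kx}+O(1/\rho).
\end{equation}
The lower bounds in (\ref{mf}) follow. The upper bound follows from product trial states, because $v\ge0$. \hfill$\square$

\section{Clustering and phase diagram}
The Fourier transform of the potential is $\hat v(p)=(2\pi/3)\,w(|p|)$. The function $w$ and its derivatives are
\begin{equation}\label{w}
w^{(j)}(p)=\frac{(-1)^j}2e^{-p}+e^{-p/2}\cos\Big(\frac{\sqrt3}2p-\frac\pi3+\frac{2\pi j}3\Big).
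\end{equation}
The Bogoliubov dispersion is $|p|\sqrt{D_\alpha(p)}$, with $D_\alpha(p)=p^2/4+\alpha\hat v(p)$.

The function $pw'-2w$ is about $-0.0025$ at $p=3.93$ and $0.0036$ at $p=3.94$. Let $q_r\simeq3.934$ be a zero between these points, and set
\begin{equation}\label{const}
\alpha_c=-\frac{q_r^2}{4\hat v(q_r)}\simeq20.65,\qquad
g=\frac{q_r^2}2-\frac{9q_r^4}{32D_{\alpha_c}(2q_r)}\simeq3.59,\qquad
\epsilon=\frac{\alpha}{\alpha_c}-1 .
\end{equation}
Then $D_{\alpha_c}$ has a double zero at $\pm q_r$. Step 1 below shows that it is positive elsewhere, so $\alpha_c$ is the roton-softening point. We call the ring \emph{commensurate} if $L$ is a multiple of $2\pi/q_r$.

To measure the modulation of an arbitrary profile, we smooth it. Define
\begin{equation}
Q=\frac{19}{10},\qquad \nu=\frac{Q+1}2,\qquad \kappa^2=\frac{q_r^2}Q,\qquad
n=(1-\kappa^{-2}\partial_x^2)^{-1}f,\qquad B^2=2\nu^2\|n-1\|_2^2 .
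\end{equation}
The amplitude $B\ge0$ equals $|m|$ for $f=1+2m\cos q_rx$. On a commensurate ring, every profile satisfies $|f_{q_r}|\le B$.

\medskip\noindent\textbf{Theorem 1.} \emph{(i) For every $L$ and every $\psi$, normalized or not, $F_{\alpha_c}[\psi]\ge0$, with equality only for $\psi=1$.}

\emph{(ii) If $\av f=1$ and $F_{\alpha_c}[\psi]\le\lambda^4$, then $F_{\alpha_c}[\psi]\ge gB^4-o(\lambda^4)$ as $\lambda\to0$, uniformly in $\psi$ and $L$. The constant $g$ is optimal.}
\medskip

This locates the transition. For $\alpha\le\alpha_c$, the functional $F_\alpha$ is a convex combination of $F_{\alpha_c}$ and $\av{\psi'^2}$. The uniform state is therefore its only minimizer, and $-C/\rho\le\mathcal E\le0$ at $h=0$. For $\alpha>\alpha_c$, a small modulation at $q_r$ gives $\mathcal E\le-c(\alpha)<0$ on every commensurate ring. The roton-softening line drawn in \cite{teruzzi} is thus the exact onset of clustering in the limit $\rho\to\infty$.

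The proof takes four steps. We write $A=\alpha_c\hat v$, $F=F_{\alpha_c}[\psi]$ and $s=p^2/\kappa^2$.

\medskip\noindent\emph{Step 1: a rational minorant of the interaction.} With $\beta=(3Q+1)/2$, define
\begin{equation}\label{At}
\tilde A(p)=\kappa^2\nu\,\frac{Q^2-\beta s}{(1+s)^2},\qquad\text{so that}\qquad
\frac{p^2}4+\tilde A(p)=\kappa^2\frac{(s-Q)^2(s+2Q+2)}{4(1+s)^2}.
\end{equation}
Hence $\tilde A$ is tangent to $A$ at $q_r$. We claim that
\begin{equation}\label{minor}
A-\tilde A=\kappa^2\sigma(p)\frac{(s-Q)^2}{(1+s)^2},\qquad\text{with $\sigma$ continuous and}\quad \frac c{1+p^2}\le\sigma(p)\le\frac C{1+p^2}.
\end{equation}
After division by $A(0)$, we must compare $w$ with
\[
\tilde w=C_0\frac{1-bs}{(1+s)^2},\qquad b=\frac{335}{361},\qquad C_0=11.02\,|w(q_r)|.
\]
From $3.93<q_r<3.94$ we get $0.0892<|w(q_r)|<0.0898$, $0.98<C_0<0.99$ and $8.128<\kappa^2<8.171$. The decimals below follow from these enclosures and from (\ref{w}).

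(a) Let $0\le p\le3$ and $t=p^2$. Here $\tilde w$ is convex in $t$, because $1+s<3(1+b)/b$. The function $w$ is also convex in $t$, that is, $pw''-w'\ge0$. Indeed, this expression vanishes at $0$ and has derivative $pw'''\ge0$ on $[0,2]$, while $w''>0>w'$ on $[2,3]$. It therefore suffices to compare a tangent of $w$ with $\tilde w$ at the ends of each of three intervals:
\begin{center}
\begin{tabular}{llll}
\hline
range of $t$ & tangent of $w$ & tangent at the ends $\ge$ & $\tilde w$ at the ends $\le$\\
\hline
$[0,\,1.5]$ & $1-t/4$ & $1,\ \ 0.62$ & $0.99,\ \ 0.59$\\
$[1.5,\,6.25]$ & $0.3526-0.1029(t-4)$ & $0.60,\ \ 0.12$ & $0.59,\ \ 0.10$\\
$[6.25,\,9]$ & $0.0293-0.0367(t-9)$ & $0.12,\ \ 0.02$ & $0.10,\ \ 0$\\
\hline
\end{tabular}
\end{center}
Thus $w>\tilde w$ on $[0,3]$.

(b) Let $3\le p\le4.8$, so that $1<s<3$. Here $w'''<0$, since the cosine in (\ref{w}) is at most $0.02$. Moreover $\tilde w''=C_0\kappa^{-2}J(s)$, where
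\[
J=\frac{-6bs^2+(20+16b)s-4-2b}{(1+s)^4}>0,\qquad
J'=\frac{12bs^2-60(1+b)s+36+24b}{(1+s)^5}<0 .
\]
Both second derivatives thus decrease. On $[3,3.7]$, $[3.7,4.3]$ and $[4.3,4.8]$, their endpoint values give, respectively,
\[
w''\ge0.169,\ \ 0.104,\ \ 0.051,\qquad\qquad \tilde w''\le0.162,\ \ 0.088,\ \ 0.048 .
\]
Hence $(w-\tilde w)''>0$, and the tangency at $q_r$ is the only zero of $w-\tilde w$ in this range.

(c) Let $p\ge4.8$. Then $(1+s)^2\tilde w<-1.58$. On the other hand,
\[
(1+s)^2w\ge-e^{-p/2}(1+p^2/8)^2>-1.54,
\]
the extremum of the middle expression being at $p=4+\sqrt8$. Finally, $p^2(w-\tilde w)$ has a positive limit at infinity. This proves (\ref{minor}).

\medskip\noindent\emph{Step 2: decomposition of the energy.} We complete squares, in the manner of Bogomol'nyi \cite{bogo}. A dot denotes $\kappa^{-1}\partial_x$, so that $f=n-\ddot n$. As $n$ is the convolution of $f\ge0$ with $\kappa e^{-\kappa|x|}/2$, we have $n>0$ and $|\dot n|\le n$. (The case $f=0$ is trivial.) Put $y=\sqrt n$ and $u=y-1$, so that $|\dot y|\le y/2$. Define
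\begin{gather*}
R=\dot\psi-\nu\psi\frac{\dot n}n,\qquad X=\ddot n+Q(n-1),\qquad
Z=\ddot y+\frac Q2(y^2-1)-\mu(y)\dot y^2,\\
\mu(y)=3+\frac1{2Q}-\frac5{1+y},\qquad
\gamma(y)=\frac{4Q+1}3-y^2\Big(\mu^2+\frac23\frac{d\mu}{dy}\Big).
\end{gather*}
The central identity is
\begin{equation}\label{id}
\frac F{\kappa^2}=\av{R^2}+4\nu\av{Z^2}
+4\nu\Big\langle\frac{3Q}2u^2\dot y^2+\gamma(y)\frac{\dot y^4}{y^2}\Big\rangle
+\sum_p\sigma(p)|X_p|^2 ,
\end{equation}
where $X_p=\av{Xe^{-ipx}}$. We call its four terms $T_1,\dots,T_4$.

To verify it, note first that $X_p=(Q-s)f_p/(1+s)$. By (\ref{minor}), $T_4$ is then the contribution of $A-\tilde A$. The contribution of $\tilde A$ is local in $y$:
\begin{equation}\label{i1}
\kappa^{-2}\sum_p\tilde A|f_p|^2=4\nu\Big\langle\frac{Q^2}4(y^2-1)^2-\beta y^2\dot y^2\Big\rangle .
\end{equation}
Next we integrate by parts, using $\av{\phi(y)\dot y^2\ddot y}=-\frac13\av{\phi'(y)\dot y^4}$ and its analogue for $n$:
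\begin{align}
\av{\dot\psi^2}-\av{R^2}
&=-\nu\Big\langle(n-\ddot n)\Big(\frac{\ddot n}n+(\nu-1)\frac{\dot n^2}{n^2}\Big)\Big\rangle
=\nu\Big\langle\frac{\ddot n^2}n-(\nu-1)\frac{\dot n^2}n+\frac23(\nu-1)\frac{\dot n^4}{n^3}\Big\rangle\nonumber\\
&=4\nu\Big\langle\ddot y^2-(\nu-1)\dot y^2+\frac{4Q+1}3\frac{\dot y^4}{y^2}\Big\rangle,\label{i2}\\
\av{Z^2}&=\Big\langle\ddot y^2+\frac{Q^2}4(y^2-1)^2-Q\big[2y+\mu(y^2-1)\big]\dot y^2+\Big(\mu^2+\frac23\frac{d\mu}{dy}\Big)\dot y^4\Big\rangle.\label{i3}
\end{align}
Add (\ref{i1}) and (\ref{i2}), and subtract $4\nu$ times (\ref{i3}). What remains is $T_3$, because
\[
Q[2y+(y^2-1)\mu]-(\nu-1)-\beta y^2=\tfrac32Q(y-1)^2 .
\]
This proves (\ref{id}).

Only the sign of $T_3$ is not evident. For $Q=19/10$,
\begin{align*}
(1+y)^2(\gamma+11u^2)&=\tfrac{43}{15}(1+y)^2+11(y^2-1)^2-\tfrac1{361}y^2(62y-33)^2-\tfrac{10}3y^2\\
&\ge0.35y^4+11y^3-25.5y^2+5.7y+13.8\;\ge\;0.3\,(1+y^4).
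\end{align*}
The last step uses the arithmetic--geometric mean inequalities $3y^3+5.7y\ge8y^2$ and $8y^3+13.5\ge18y^2$. Since $3Q/2=11/4+1/10$ and $\dot y^2\ge4\dot y^4/y^2$, we obtain pointwise
\begin{equation}\label{T3}
\frac{3Q}2u^2\dot y^2+\gamma\frac{\dot y^4}{y^2}\ge c\Big(u^2\dot u^2+\dot u^4+\frac{\dot u^4}{y^2}\Big).
\end{equation}
Thus $F\ge0$. If $F=0$, then $\dot y=0$ and $Z=0$, so $f=1$. This proves (i).

\medskip\noindent\emph{Step 3: a priori bounds.} The function $j(u)=u^3/(2+u)$ obeys $|j|\le u^2$ and $|j'|\le4u^2$ for $u>-1$. Averaging $Zj(u)$ gives
\[
\tfrac Q2\av{u^4}=\av{Zj}+\av{(j'+\mu j)\dot u^2}\le\|Z\|_2\av{u^4}^{1/2}+C\av{u^2\dot u^2}.
\]
By (\ref{id}) and (\ref{T3}), $\av{u^4}\le CF$. Put $r=\ddot u+Qu=Z-Qu^2/2+\mu\dot u^2$. We then have
\begin{equation}\label{apriori}
\|u\|_4^2+\|\dot u\|_4^2+\|\dot u^2/y\|_2+\|Z\|_2+\|R\|_2+\|r\|_2\le CF^{1/2},\qquad B^2\le C(F^{1/2}+F).
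\end{equation}

\medskip\noindent\emph{Step 4: the quartic coefficient.} Let $\av f=1$ and $F\le\lambda^4\le1$. A long ring may contain rare regions where $f$ is far from $1$, so a Taylor expansion is not justified. We instead test each term of (\ref{id}) against a bounded function that follows the local phase of the wave:
\[
a=\sqrt Q\,u-i\dot u,\qquad \zeta=\frac{a^2}{|a|^2+\lambda^3},\qquad I=\av{|a|^2},\qquad [\phi]=\av{\phi\bar\zeta}.
\]
We have $\dot a=i\sqrt Qa-ir$. If a function of $a$ satisfies $\Phi(e^{i\theta}a)=e^{il\theta}\Phi(a)$, it follows that $|\dot\Phi-il\sqrt Q\Phi|\le|\nabla\Phi|\,|r|$. For $l\ne0$ this implies $|\av\Phi|\le C\av{|\nabla\Phi||r|}$. Since $|\nabla\zeta|\le C/(|a|+\lambda^{3/2})$, we find
\begin{equation}\label{zeta}
\|(1+|a|)(\dot\zeta-2i\sqrt Q\zeta)\|_2+|\av\zeta|+|\av{\zeta^2}|=O(\lambda^{1/2}).
\end{equation}
Likewise $\av{a^2}$, $[|a|^2]$ and $[\bar a^2]$ are $O(\lambda^3)$, while $[a^2]=I+O(\lambda^3)$ by the definition of $\zeta$. Hence, up to $O(\lambda^3)$,
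\begin{equation}\label{avs}
Q\av{u^2}=\av{\dot u^2}=\frac I2,\qquad Q[u^2]=-[\dot u^2]=\frac I4,\qquad \sqrt Q\,[u\dot u]=\frac{iI}4,\qquad I=\frac{QB^2}{4\nu^2}.
\end{equation}
By (\ref{zeta}) and $|\zeta|\le1$, the Gram matrix of $1,\zeta,\bar\zeta$ has norm at most $1+o(1)$. For real $\phi$, therefore,
\begin{equation}\label{bessel}
\av{\phi^2}\ge(1-o(1))\big(\av\phi^2+2|[\phi]|^2\big).
\end{equation}

The definitions give the exact relations
\[
X=2yZ-Qu(n-1)+2(1+\mu y)\dot u^2,\qquad
2\psi R=-\dot X+8\nu(\dot u\ddot u+\dot u^3/y).
\]
In particular $|X|\le C(1+|a|)(|Z|+|a|^2)$. Hence $\|X\|_1=O(\lambda^2)$, and (\ref{zeta}) gives $[\dot X]=2i\sqrt Q[X]+o(\lambda^2)$. Since $f-1=2\nu(n-1)-X$, we also have $\|\psi-1\|_2^2\le\|f-1\|_1=O(\lambda)$. Put $\mu_1=\mu(1)=\nu/Q$. By (\ref{apriori}), up to terms of $L^1$ norm $o(\lambda^2)$,
\[
2Z=X+2Qu^2-2(1+\mu_1)\dot u^2,\qquad 2R=-\dot X-8\nu Qu\dot u .
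\]
Using $\av X=0$, (\ref{avs}) and (\ref{bessel}), we obtain, up to $o(\lambda^4)$,
\[
T_1\ge2Q\,\big|[X]+\nu I\big|^2,\qquad
T_2\ge\nu\mu_1^2I^2+2\nu\,\big|[X]+(1+\mu_1/2)I\big|^2 .
\]

The integrand of $T_3$ is non-negative, so we may restrict it to the set $|u|\le\lambda^{1/2}$. There $\gamma/y^2=\gamma(1)+o(1)$, with $\gamma(1)=4Q/3-1/2-\mu_1^2>0$. The discarded set has relative measure $O(\lambda^2)$, so the averages in (\ref{avs}) change by $O(\lambda^3)$. Applying (\ref{bessel}) to the restrictions of $u\dot u$ and $\dot u^2$ gives
\[
T_3\ge4\nu\big(\tfrac3{16}+\tfrac38\gamma(1)\big)I^2-o(\lambda^4)=\nu\big(2Q-\tfrac32\mu_1^2\big)I^2-o(\lambda^4).
\]

The Fourier coefficients of $\zeta$ satisfy $\sum|\zeta_p|^2\le1$ and, by (\ref{zeta}), $\sum(p-2q_r)^2|\zeta_p|^2=O(\lambda)$. By (\ref{minor}), the sum of $|\zeta_p|^2/\sigma(p)$ is then at most $1/\sigma(2q_r)+o(1)$ over $p>0$, and $o(1)$ over $p\le0$. Since $X$ is real, the modes $p>0$ carry half of $T_4$. The Cauchy--Schwarz inequality gives
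\[
T_4\ge2\sigma(2q_r)\,|[X]|^2-o(\lambda^4).
\]

We add the four bounds, substitute $I=QB^2/4\nu^2$, write $[X]=-3Qz/(1+4Q)$, and use (\ref{At}) and (\ref{minor}) at $s=4Q$. The result is
\begin{equation}\label{landau}
F\ge\tfrac12q_r^2B^4-\tfrac32q_r^2B^2\,\mathrm{Re}\,z+2D_{\alpha_c}(2q_r)|z|^2-o(\lambda^4)\ge gB^4-o(\lambda^4).
\end{equation}
Conversely, on a commensurate ring take
\begin{equation}\label{trial}
f=1+2m_0\cos q_rx+2z\cos2q_rx,\qquad z=\frac{3q_r^2m_0^2}{8D_{\alpha_c}(2q_r)} .
\end{equation}
Expanding $\psi'^2=f'^2/4f$ reproduces the polynomial in (\ref{landau}), with $m_0$ in place of $B$. Thus $F=gm_0^4+O(m_0^6)$, which completes the proof. \hfill$\square$

\section{Static density response function}
The potential $-h\cos kx$ induces the density component $2\rho m\cos kx$. The response measured at amplitude $h$ is therefore $\chi_h(k)=-2\rho m/h$. Its limit for $h\to0$ at fixed $N$ is the function studied in \cite{teruzzi},
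\begin{equation}
\chi(k)=-2\rho\,\mathcal M_{-1},\qquad \mathcal M_j=\int_0^\infty\omega^jS(k,\omega)\,d\omega ,
\end{equation}
where $S(k,\omega)$ is the dynamical structure factor. We first determine the response at small finite amplitude.

\medskip\noindent\textbf{Theorem 2.} \emph{(i) For fixed $\alpha<\alpha_c$ and $k$, small $h$ and large $\rho$,}
\begin{equation}\label{liquid}
\chi_h(k)=-\frac{\rho}{k^2/4+\alpha\hat v(k)}\Big[1+O\Big(|h|+\frac1{|h|\sqrt\rho}\Big)\Big].
\end{equation}
\emph{(ii) Let the ring be commensurate and $k=q_r$. Fix $\tau\in\mathbb R$ and $\eta>0$, and put $\epsilon=\tau\lambda^2$ and $h=\eta\lambda^3$. If $\lambda\to0^+$ and $\rho\lambda^4\to\infty$, then $m/\lambda$ converges, uniformly in $L$, to the positive root $M$ of}
\begin{equation}\label{eos}
2gM^3-\tfrac12q_r^2\,\tau M=\eta .
\end{equation}

At $\alpha_c$ the response is thus non-linear, with $m\simeq(h/2g)^{1/3}$. On the cluster side, the limiting curve extrapolates at zero field to $m^2=q_r^2\epsilon/4g\simeq1.08\,\epsilon$. Its zero-field slope $dm/dh$ is $2/(q_r^2|\epsilon|)$ below the transition and $1/(q_r^2\epsilon)$ above it.

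\medskip\noindent\emph{Proof of (i).} Let $\theta=\alpha/\alpha_c$ and $0<\delta<1-\theta$. For any $\varphi\ge0$, let $d=\varphi^2-1$ have Fourier coefficients $d_p$. Then
\[
F_\alpha[\varphi]=(1-\theta-\delta)\av{\varphi'^2}+(\theta+\delta)\Big(\av{\varphi'^2}+\sum_p\tilde A|d_p|^2\Big)+\sum_p\big[\theta(A-\tilde A)-\delta\tilde A\big]|d_p|^2 .
\]
The middle bracket equals $\kappa^2(T_1+T_2+T_3)\ge0$. For small $\delta$, the last multiplier is at least $c/(1+p^2)$. This follows from (\ref{minor}), because $(1+p^2)\tilde A$ is bounded and is negative near $\pm q_r$. With $\|d\|_-^2=\sum|d_p|^2/(1+p^2)$, we get
\begin{equation}\label{gap}
F_\alpha[\varphi]\ge c\big(\av{\varphi'^2}+\|d\|_-^2\big).
\end{equation}

Now take $\psi_0^2=1+(h/D_\alpha(k))\cos kx$, for which $G[\psi_0]=-h^2/4D_\alpha(k)+O(h^4)$. Write a general normalized profile as $\psi=\psi_0\varphi$. An integration by parts gives
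\[
2G[\psi]-2G[\psi_0]=\av{\psi_0^2\varphi'^2}+\alpha\sum_p\hat v(p)|(\psi_0^2d)_p|^2+\av{W\psi_0^2d},
\]
where
\[
W=-\psi_0''/\psi_0+2h\big(\alpha\hat v(k)/D_\alpha(k)-1\big)\cos kx .
\]
The terms of order $h$ in $W$ cancel, so $W$ and $W'$ are $O(h^2)$. Multiplication by $\cos kx$ is bounded in the norm $\|\cdot\|_-$. By (\ref{gap}), the difference above is at least
\[
(c-C|h|)\big(\av{\varphi'^2}+\|d\|_-^2\big)-Ch^2\|d\|_-\ge-Ch^4 .
\]
Lemma 1 now gives $\mathcal E=-h^2/4D_\alpha(k)+O(h^4+1/\rho)$. As $\mathcal E$ is concave in $h$, its derivative lies between the left and right difference quotients. The step $h^2+\rho^{-1/2}$ yields $m=h/2D_\alpha(k)+O(h^2+\rho^{-1/2})$, which is (\ref{liquid}).

\medskip\noindent\emph{Proof of (ii).} We have $F_\alpha=F+\epsilon\sum A|f_p|^2$ and $\sum|A||f_p|^2\le CB^2$. Any normalized profile with $G\le0$ thus satisfies $F\le C|\epsilon|B^2+2hB$. By (\ref{apriori}), this forces $F=O(\lambda^4)$ and $B=O(\lambda)$.

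From (\ref{minor}) we have $|A(p)(1+s)^2-A(q_r)(1+Q)^2|\le C|s-Q|\sqrt{\sigma(p)}$. The Cauchy--Schwarz inequality then gives
\[
\sum_pA|f_p|^2=2A(q_r)B^2+O\big(B\sqrt{T_4}\big)=-\tfrac12q_r^2B^2+O(\lambda^3).
\]
Theorem 1(ii) and $|f_{q_r}|\le B$ provide a lower bound on $e$, which the profiles (\ref{trial}) attain to leading order. With Lemma 1,
\begin{equation}\label{scal}
\frac{\mathcal E}{\lambda^4}\longrightarrow\min_{M\ge0}\Big(\frac g2M^4-\frac{q_r^2}4\tau M^2-\eta M\Big).
\end{equation}
The left side is concave in $\eta$, and the limit is differentiable for $\eta>0$. The derivatives therefore converge, which gives (\ref{eos}). \hfill$\square$

\medskip
Equation (\ref{scal}) also holds at $\eta=0$. There it gives $\mathcal E\simeq-q_r^4\epsilon^2/32g$ for small $\epsilon>0$, so the limiting transition is of second order.

We turn to the zero-field response, for which the same estimates give lower bounds.

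\medskip\noindent\textbf{Theorem 3.} \emph{Let $h=0$. In (ii) and (iii), let the ring be commensurate.}

\emph{(i) For fixed $\alpha<\alpha_c$ and $k$, $\;|\chi(k)|\ge\rho/(D_\alpha(k)+C/\rho)$.}

\emph{(ii) At $\alpha=\alpha_c$, $\;|\chi(q_r)|\ge c\rho^{3/2}$.}

\emph{(iii) For $C\rho^{-1/2}\le\epsilon\le c$, there is a wavevector $k$ with $|k-q_r|\le C\sqrt\epsilon$ and}
\begin{equation}\label{peak}
|\chi(k)|\ge c\,\rho\,\min\big(N^2\epsilon^2,\;\rho^2\epsilon\big).
\end{equation}

\noindent\emph{Proof.} We use $\mathcal M_0=S(k)$, the $f$-sum rule $\mathcal M_1=k^2/2$, and the third-moment sum rule \cite{puff}. In 1D the latter reads
\[
\mathcal M_3=\frac{k^2}2\Big[\frac{k^4}4+6k^2\mathcal T+\frac UN\sum_{i\ne j}\big\langle(1-\cos kx_{ij})\,v_L''(x_{ij})\big\rangle_\Psi\Big],\qquad x_{ij}=x_i-x_j .
\]
The last term in the bracket is $(\alpha/N)\sum_pK(p)S(p)$, where $K$ is the Fourier transform of $(1-\cos kx)v''(x)$. It decays exponentially, and $K(0)=k^2\hat v(k)$. Moreover, (\ref{split}) and $\mathcal E\le0$ give $\mathcal T\le C(\E B^2+1/\rho)$. With (\ref{Sp}),
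\[
\mathcal M_3\le\tfrac12k^4\big[D_\alpha(k)+C\,\E B^2+C/\rho\big].
\]
Lemma 1 gives $\E F_\alpha\le C/\rho$. Hence $\E B^2\le C/\rho$ for $\alpha<\alpha_c$, by (\ref{gap}), and $\E B^2\le C\rho^{-1/2}$ at $\alpha_c$, by (\ref{apriori}). Parts (i) and (ii) follow from $\mathcal M_{-1}\mathcal M_3\ge\mathcal M_1^2$.

In case (iii), the profiles (\ref{trial}) and Lemma 1 give $\E F+\epsilon\,\E\sum A|f_p|^2\le-c\epsilon^2$. Since $F\ge0$, this implies $\E\sum|A||f_p|^2\ge c\epsilon$. By (\ref{apriori}), it also implies $\E F\le C\epsilon^2$. The term $T_4$ then yields
\[
\E\sum_p|A(p)|\,(|p|-q_r)^2|f_p|^2\le C\epsilon^2 .
\]
At least half of the weight $\E\sum|A||f_p|^2$ therefore lies in $\big||p|-q_r\big|\le C\sqrt\epsilon$. This range contains at most $C(1+L\sqrt\epsilon)$ modes. By (\ref{Sp}), one of them has $S(k)\ge cN\epsilon/(1+L\sqrt\epsilon)$. Finally, $\mathcal M_{-1}\mathcal M_1\ge\mathcal M_0^2$ gives $|\chi(k)|\ge4\rho S(k)^2/k^2$, the familiar fact that the Feynman approximation is a lower bound. This proves (\ref{peak}). \hfill$\square$

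\medskip
The ordering wavevector at high density is thus $q_r\simeq3.93$. It differs from the minimum $q_c\simeq4.3$ of $\hat v$, where the peak lies at the density simulated in \cite{teruzzi}. On rings with $L\le\epsilon^{-1/2}$, the bound (\ref{peak}) is quadratic in $N$.

These results have definite limits. They are asymptotic in $\rho$ and give no quantitative information at $\rho\simeq1.37$. Equation (\ref{eos}) does not cover the window $|\epsilon|\lesssim\rho^{-1/2}$, $h\lesssim\rho^{-3/4}$, inside which fluctuations may change the exponents. It does not imply long-range order at finite $\rho$ and $h=0$. Theorem 3 is one-sided, and it does not determine how the zero-field peak behaves as $N\to\infty$ at fixed $\rho$.

We close with the role of the shape of the potential. It enters Theorem 1(i) only through the inequality $A\ge\tilde A$, with contact at $q_r$. Any interaction with this property has its GP threshold exactly at roton softening. At $p=0$ the inequality requires $\hat v(0)\ge11.02\,|\hat v(q_r)|$, and the soft shoulder has the ratio $11.18$. Physically, a stiff liquid cannot gain energy by moving particles into a denser region that is already beyond the threshold. The condition is only sufficient, and it does not decide the case of the square shoulder, whose ratio is about $5$.

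\end{document}
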